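# Generalized binomial edge ideals without S-pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Rauh's theorem on the reduced Gröbner basis of a generalized binomial edge ideal. It works directly from the definition of a Gröbner basis, without Buchberger's criterion or any result on determinantal ideals. The same argument gives radicality and the prime decomposition over every field.

## 1. The theorems

Let $K$ be a field, let $d\ge2$, and let $G$ be a graph on a finite, totally ordered vertex set $V$. Put $R=K[p_{ix}: i\in[d],\ x\in V]$ and
$$f^{ij}_{xy}=p_{ix}p_{jy}-p_{iy}p_{jx}.$$
The *generalized binomial edge ideal* $I_G$ is generated by the $f^{ij}_{xy}$ with $i,j\in[d]$ and $xy$ an edge of $G$. We use the lexicographic monomial order in which $p_{ix}<p_{jy}$ if $i<j$, or if $i=j$ and $x<y$.

A *labelled path* $(\pi,\kappa)$ consists of a path $\pi: x=x_0,\dots,x_r=y$ in $G$, with distinct vertices and $x<y$, and a label $\kappa(z)\in[d]$ for each vertex $z$ of $\pi$, such that
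$$i:=\kappa(y)<j:=\kappa(x).$$
We attach to it the monomials
$$u=\prod_{0<a<r}p_{\kappa(x_a)x_a},\qquad L=u\,p_{ix}p_{jy},\qquad T=u\,p_{jx}p_{iy}.$$
Thus $T=\prod_{z\in\pi}p_{\kappa(z)z}$, and $L$ arises from $T$ by exchanging the two end labels. The binomial $L-T=uf^{ij}_{xy}$ has leading monomial $L$.

The labelled path is *admissible* if:

- **(A1)** $\pi$ has no chord in $G$;
- **(A2)** no vertex $z$ of $\pi$ satisfies $x<z<y$;
- **(A3)** $z<w$ implies $\kappa(z)\ge\kappa(w)$ for all vertices $z,w$ of $\pi$.

These are the pairs of an admissible path and a strictly antitone function in [R, Definition 1]. There, (A1) is phrased as the absence of an $x$–$y$ path on a proper subset of the vertices of $\pi$. The two forms agree: a chord gives such a shortcut, and a chordless $\pi$ is the only $x$–$y$ path within its vertex set.

**Theorem 1** ([R, Theorem 2]). *The set*
$$\mathcal G=\{L-T : (\pi,\kappa)\text{ admissible}\}$$
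*is the reduced Gröbner basis of $I_G$.*

For $Y\subseteq V$, let $G[Y]$ be the induced subgraph. Let $P_Y$ be the ideal generated by the $p_{ix}$ with $x\notin Y$ and the $f^{ij}_{xy}$ with $x,y$ in the same component of $G[Y]$.

**Theorem 2** ([R, Corollary 4, Lemma 5, Theorem 7]). *Each $P_Y$ is prime and defines a rational variety, and $I_G=\bigcap_{Y\subseteq V}P_Y$. In particular, $I_G$ is radical. Its irredundant primary decomposition consists of the $P_Y$ for which*

$(*)$ *every vertex outside $Y$ has neighbours in two different components of $G[Y]$.*

## 2. Earlier proofs and what is new

For $d=2$, Theorem 1 is due to Herzog, Hibi, Hreinsdóttir, Kahle and Rauh [HHHKR] and, independently, to Ohtani [O]. Both proofs use a case analysis.

For general $d$, the simplest proof I know is Rauh's [R]. It shows $\mathcal G\subseteq I_G$ by induction with a three-term identity. It then verifies Buchberger's criterion by following the reduction of S-pairs, and checks reducedness by comparing endpoints and labels. Theorem 2 is proved there separately. That proof uses the squarefree criterion for radicality, the primality of ideals of $2$-minors, the Nullstellensatz, and a descent from the algebraic closure.

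There is also a more recent route to the initial ideal. Conca, De Negri and Welker [CDW, Proposition 4.2 and Theorem 5.1] prove that $I_G$ is a Cartwright–Sturmfels ideal. They express its initial ideals, for all monomial orders, through those of the ideal of all $2$-minors. Their argument takes as input the Cartwright–Sturmfels theorem for that ideal, and it also uses Buchberger's criterion. For $d=2$, the universal Gröbner basis is described in [BBS].

**What is new** here is the proof. It rests on one notion, an *ascent* of a monomial.

1. A single cancellation shows that the leading monomial of *every* nonzero element of $I_G$ has an ascent. This removes the S-pairs and the analysis of their reductions.
2. Conditions (A2) and (A3) together say exactly that $L$ has only one ascent, and (A3) says that $T$ has none. This identifies the basis and makes reducedness immediate.
3. The cancellation argument applies to an intersection of primes that contains $I_G$. So the proof of Theorem 1 already shows that $I_G$ equals that intersection, and none of the four tools listed above for Theorem 2 is needed.

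Several ingredients have precedents. Choosing a shortest offending path is the idea of [R, Lemma 3], and Rauh also uses the fact that a sorted monomial is the least one with its row and column degrees. Choosing a prime according to the support of a monomial is due to Fink [F]. He treats Cartesian products of two complete graphs, using Hilbert functions and the known initial ideal of the $2$-minors. Connectivity of the support also appears in [BBS] and [CDW]. Lemma 3 below is a componentwise form of the classical toric argument for $2$-minors (compare [S, Chapter 5]). No result from these sources is assumed.

## 3. Proof of Theorem 1

Call two variables $p_{ix},p_{jy}$ an *increasing pair* if $i<j$ and $x<y$. The *support* of a monomial $m$ is the set of vertices $x$ such that some $p_{ix}$ divides $m$.

An **ascent** of $m$ is an increasing pair of factors $p_{ix},p_{jy}$ of $m$ such that $x$ and $y$ are joined by a path of $G$ inside the support of $m$. An ascent of $m$ is also an ascent of every monomial multiple of $m$.

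For $Y\subseteq V$, define a $K$-algebra map from $R$ to a polynomial ring in new variables $s_{iC},t_x$ by
$$\varphi_Y(p_{ix})=\begin{cases}s_{iC}\,t_x&\text{if $x$ lies in the component $C$ of $G[Y]$,}\\ 0&\text{if }x\notin Y.\end{cases}$$
Every edge of $G$ either has an end outside $Y$ or has both ends in one component of $G[Y]$. In both cases $\varphi_Y$ kills its binomials. Hence
$$I_G\subseteq J:=\bigcap_{Y\subseteq V}\ker\varphi_Y.$$

**Lemma 3.** *Let $0\ne f\in\ker\varphi_Y$, and suppose that the leading monomial $m$ of $f$ has support contained in $Y$. Then $m$ has an increasing pair of factors $p_{ix},p_{jy}$ with $x,y$ in the same component of $G[Y]$.*

*Proof.* The nonzero monomial $\varphi_Y(m)$ must cancel in $\varphi_Y(f)$. So $\varphi_Y(m)=\varphi_Y(m')$ for some monomial $m'<m$. Write $m/m'=\prod p_{ix}^{a_{ix}}$, with $a_{ix}\in\mathbb Z$ and $x$ ranging over $Y$. Comparing the exponents of $s_{iC}$ and of $t_x$ gives
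$$\sum_{x\in C}a_{ix}=0\quad\text{for all }i,C,\qquad\qquad \sum_i a_{ix}=0\quad\text{for all }x.$$
Let $p_{jy}$ be the largest variable with $a_{jy}\neq0$. Since $m>m'$, we have $a_{jy}>0$. By the first equation, $a_{jx}<0$ for some $x$ in the component of $y$. By the second, $a_{ix}>0$ for some $i$. The signs show that $x\ne y$ and $i\ne j$, so the maximality of $p_{jy}$ forces $x<y$ and $i<j$. Both $p_{ix}$ and $p_{jy}$ divide $m$, because $a_{ix},a_{jy}>0$. ∎

**Lemma 4.** *For every labelled path:*

(a) *$L-T\in I_G$;*

(b) *(A3) holds if and only if $T$ has no ascent;*

(c) *(A2) and (A3) both hold if and only if the end pair $p_{ix},p_{jy}$ is the only ascent of $L$.*

*Proof.* (a) Exchanging the labels of two consecutive vertices of $\pi$ does not change the product $\prod_{z\in\pi}p_{\kappa(z)z}$ modulo $I_G$, whatever the labels are. Adjacent transpositions generate all permutations, including the exchange of the two ends.

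(b) The common support of $L$ and $T$ is connected, so their ascents are simply their increasing pairs of factors. Thus (b) restates (A3).

(c) Pairs of factors of $u$ are common to $L$ and $T$, and the end pair of $T$ is not increasing. It remains to compare a factor $p_{kz}$ of $u$ with the end factors. The table shows when it forms an increasing pair with neither of them.

| position of $z$ | in $L$ (ends $p_{ix},p_{jy}$) | in $T$ (ends $p_{jx},p_{iy}$) |
|---|---|---|
| $z<x$ | $k\ge j$ | $k\ge j$ |
| $x<z<y$ | never | $i\le k\le j$ |
| $y<z$ | $k\le i$ | $k\le i$ |

So $L$ has no second ascent exactly when the middle case does not occur and $T$ has no ascent. ∎

*Proof of Theorem 1.* By Lemma 4(a), $\mathcal G\subseteq I_G\subseteq J$.

**Gröbner basis.** Let $m$ be the leading monomial of a nonzero element of $J$. Lemma 3, with $Y$ the support of $m$, shows that $m$ has an ascent. Among all ascents $p_{ix},p_{jy}$ of $m$ and all paths $\pi$ from $x$ to $y$ inside the support of $m$, make a choice with $\pi$ shortest. Label $x$ by $j$, label $y$ by $i$, and label each interior vertex $z$ by some $k$ with $p_{kz}\mid m$. Then $L\mid m$.

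A chord of $\pi$ would give a shorter choice. So would a second ascent of $L$, since its two vertices are joined by a proper subpath of $\pi$. By Lemma 4(c), the labelled path is therefore admissible. Hence $\mathcal G$ is a Gröbner basis of $J$. A Gröbner basis generates its ideal, so
$$I_G=J.\tag{1}$$

**Reducedness.** The elements of $\mathcal G$ are monic. Let $L-T$ and $L'-T'$ belong to $\mathcal G$, with paths $\pi$ and $\pi'$. Since $L'$ has an ascent and $T$ has none, $L'\nmid T$.

If $L'\mid L$, the ascent of $L'$ must be the unique ascent of $L$. So $\pi'$ has the same ends as $\pi$ and uses only vertices of $\pi$. As $\pi$ is chordless, $\pi'=\pi$. Then $L'=L$, so the labels agree and $T'=T$. ∎

## 4. Proof of Theorem 2

Each $\ker\varphi_Y$ is prime, being the kernel of a map to a domain. So (1) already shows that $I_G$ is radical. It remains to identify these kernels and select the minimal ones.

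**The kernels.** Clearly $P_Y\subseteq\ker\varphi_Y$. Let $m$ be the leading monomial of a nonzero element of $\ker\varphi_Y$. If $m$ has no factor $p_{ix}$ with $x\notin Y$, then by Lemma 3 it is divisible by the leading monomial of a generator $f^{ij}_{xy}$ of $P_Y$. Thus the generators of $P_Y$ form a Gröbner basis of $\ker\varphi_Y$. Hence $P_Y=\ker\varphi_Y$ is prime, and (1) reads $I_G=\bigcap_YP_Y$.

**Rationality.** The fraction field of $R/P_Y\cong\varphi_Y(R)$ is generated by the elements $s_{1C}t_x$ with $x\in C$ and $s_{iC}/s_{1C}$ with $i\ge2$, where $C$ ranges over the components of $G[Y]$. These elements are algebraically independent, as one sees by setting every $s_{1C}=1$.

**The minimal primes.** We have $p_{1x}\in P_Y$ exactly when $x\notin Y$. So the $P_Y$ are distinct, and $P_Z\subseteq P_Y$ implies $Y\subseteq Z$.

Suppose $(*)$ fails at a vertex $x\notin Y$, and put $Z=Y\cup\{x\}$. Adding $x$ merges no components of $G[Y]$, so every generator of $P_Z$ lies in $P_Y$. Thus $P_Y$ is not minimal.

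Suppose $(*)$ holds, and let $Z\supsetneq Y$. Choose $x\in Z\setminus Y$, with neighbours $y,z$ in different components $C,D$ of $G[Y]$. Then $f^{12}_{yz}\in P_Z$, whereas
$$\varphi_Y(f^{12}_{yz})=t_yt_z\,(s_{1C}s_{2D}-s_{1D}s_{2C})\ne0.$$
So $P_Z\not\subseteq P_Y$, and $P_Y$ is minimal in the family.

The minimal members of a finite family of primes give the irredundant decomposition of its intersection. This completes the proof. ∎
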